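\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Br}{\mathrm{Br}}
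\newcommand{\etBr}{\textnormal{\'et},\mathrm{Br}}
\newcommand{\ob}{\mathrm{ob}}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}
\newcommand{\hq}{/\!/}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\inv}{inv}

\title{Descent along principal $\infty$-bundles\\ and the \'etale Brauer--Manin obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Torsors under algebraic groups obstruct the existence of rational points over a number field. So do gerbes and, more generally, principal $\infty$-bundles under higher algebraic groups. We determine the combined strength of these obstructions.

On a smooth variety, the \'etale Brauer--Manin set satisfies the descent formula along every such bundle, whether or not the structure group is commutative, connected or affine. Moreover higher descent, iterated any number of times, cuts out exactly the \'etale Brauer--Manin set. Two examples complete the picture: iterated descent along abelian gerbes can be strictly finer than the Brauer--Manin obstruction, and the theorem fails for non-algebraic coefficients.
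\end{abstract}

\tableofcontents

\section{Overview}

Let $X$ be a variety over a number field $k$. A torsor under an algebraic group $G$ is a map $f\colon X\to\B G$, and its twists are the fibres $X_\sigma$ of $f$ over the rational points $\sigma$ of $\B G$. Every rational point of $X$ lifts to some twist, so an adelic point that lifts to no twist is not rational. This is the method of descent.

The method does not require $G$ to be an ordinary group. In place of $\B G$ one may take any \emph{algebraic gerbe}, by which we mean a connected $n$-stack whose homotopy sheaves are algebraic groups. The twists are then principal $\infty$-bundles over $X$. The Brauer--Manin obstruction is the case of $K(\Gm,2)$. Other cases come from cohomology classes of any degree, from non-abelian $H^2$, from crossed modules and from simplicial algebraic groups. Since the twists are again stacks, the method can be applied to them in turn.

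The finest obstruction known to arise in this way is the \'etale Brauer--Manin obstruction, and Poonen showed that it does not explain all failures of the Hasse principle \cite{Poo10}. It has been an open problem whether one gains anything by allowing gerbes and higher cohomology and then iterating; see \cite{Lv20,LLLZ}. We prove that one does not. Our results are as follows.
\begin{enumerate}
\item For a smooth variety $X$ and any map $f$ from $X$ to an algebraic gerbe,
\[
X(\A)^{\etBr}=\bigcup_\sigma f_\sigma\big(X_\sigma(\A)^{\etBr}\big)
\]
(Theorem \ref{main}).
\item If $X$ is also geometrically connected, then for every $r\geq1$ the adelic points surviving $r$ rounds of descent along all algebraic gerbes are exactly those of $X(\A)^{\etBr}$ (Theorem \ref{main}).
\item Descent along a $\mu_2$-gerbe, followed by the Brauer--Manin obstruction on its twists, can be strictly finer than the Brauer--Manin obstruction on $X$ (Proposition \ref{heisenberg}).
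\end{enumerate}
The first two statements hold for smooth quotient stacks as well. They allow abelian varieties among the homotopy sheaves and make no assumption on Tate--Shafarevich groups. In particular, no amount of higher algebraic descent explains Poonen's example. Some restriction on the coefficients is necessary, because arbitrary abelian sheaves cut out $X(k)$ itself (Proposition \ref{sheaves}).

The proof tests adelic points against stacks with finite homotopy groups. The main device is that a test on the total space of a principal bundle can be made equivariant, and then the Borel construction turns it into a test on the base. In this way two rounds of descent are absorbed into one.

\medskip

We now place these results among earlier ones. Descent under tori was developed by Colliot-Th\'el\`ene and Sansuc \cite{CS87}. Skorobogatov \cite{Sko99} went beyond the Brauer--Manin obstruction by applying it to \'etale covers, and Harari and Skorobogatov \cite{HS02} developed non-abelian descent. Harari \cite{Har02} showed that a single descent under a connected linear group, or along an abelian gerbe, is no finer than the Brauer--Manin obstruction. Following work of Stoll \cite{Sto07}, Demarche \cite{Dem09} and Skorobogatov \cite{Sko09} proved that on smooth projective varieties descent under all linear groups gives the \'etale Brauer--Manin set. Cao, Demarche and Xu \cite{CDX} extended this to quasi-projective varieties. Cao \cite{Cao20} then proved statement 1 for torsors under linear groups, answering Poonen's question about iterated descent.

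Homotopy theory entered with Harpaz and Schlank \cite{HS13}, who identified the \'etale Brauer--Manin set of a smooth variety with an obstruction defined by its \'etale homotopy type. Our finite tests are modelled on theirs. Pridham \cite{Pri} obtained higher Brauer--Manin obstructions from towers of \'etale homotopy types.

Descent along gerbes was introduced by Lv \cite{Lv20}, who used it to build composite obstruction sets contained in the descent set and also proposed versions of higher degree. These obstructions were studied further, with linear groups as coefficients, in \cite{LW,Lv26}. Nearest to the present article are two recent papers. Lv, Wu and Zhang \cite{LWZ} extend Cao's theorem to smooth quotient stacks. Li, Liu, Lv and Zhang \cite{LLLZ} treat Deligne--Mumford stacks and show that iterating along $\Gm$-gerbes does not refine the Brauer--Manin set. They expect all such obstructions to reduce to the two known ones, and leave the remaining comparisons open. Statement 2 confirms that nothing lies below the \'etale Brauer--Manin set. Statement 3 refutes their more specific expectation that iterated descent along abelian gerbes gives the Brauer--Manin set.

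Thus what is new here is the descent formula for structure groups with higher homotopy, in all degrees and with arbitrary algebraic homotopy sheaves, together with its stability under iteration. The proof does not use the comparison theorems just cited.

\section{Higher stacks over a number field}

Throughout, $k$ is a number field with algebraic closure $\bar k\subset\CC$. Varieties are separated and of finite type, and algebraic groups are of finite type. A \emph{place} is a finite or real place, and $\A$ is the restricted product of the completions $k_v$ at these places. Omitting the complex places is harmless, by Remark \ref{complex}.

In Section \ref{sec:gerbes} we recall what we need about principal $\infty$-bundles, and in Section \ref{sec:obs} we define the obstructions. Section \ref{sec:finite} describes the adelic points of finite stacks.

\subsection{Gerbes and principal bundles}\label{sec:gerbes}

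By a \emph{stack} we mean an \'etale sheaf of spaces on affine $k$-schemes of finite type which is $n$-truncated for some $n$. For any $k$-algebra $B$ put $\cX(B)=\varinjlim\cX(B')$, where $B'$ runs over the finitely generated subalgebras. This construction preserves finite limits in $\cX$ and satisfies \'etale descent in $B$. For an abelian sheaf $M$ put $H^m(\cX,M)=\pi_0\Map(\cX,K(M,m))$. If $M$ is a commutative algebraic group, then $\pi_0K(M,m)(B)$ is the usual \'etale cohomology group $H^m(B,M)$.

A \emph{gerbe} is a stack whose sheaf $\pi_0$ is the point. For $f\colon\cX\to\cG$ and $\sigma\in\cG(k)$ we write
\[
f_\sigma\colon\cX_\sigma=\cX\times_{\cG,\sigma}\Spec k\longrightarrow\cX .
\]

\begin{proposition}\label{nss}
Let $\cG$ be a gerbe, $\sigma\in\cG(k)$ and $G=\Omega_\sigma\cG$.
\begin{enumerate}
\item We have $\cG\simeq\B G$, and the $G$-principal $\infty$-bundles over $\cX$ are the maps $f_\sigma$ for $f\colon\cX\to\cG$.
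\item Taking the fibre over $\sigma$ is an equivalence from stacks over $\cG$ to stacks with a $G$-action. Its inverse is the Borel construction $\cE\mapsto\cE\hq G$.
\item Actions of $G$ on $\cE$ are classified by pointed maps $\B G\to\B\!\Aut(\cE)$.
\end{enumerate}
\end{proposition}
These facts hold in any $\infty$-topos \cite[Sections 3 and 4]{NSSa}. Their description by simplicial groups and the simplicial Borel construction is given in \cite{NSSb}.

Suppose that a gerbe has a single non-trivial homotopy sheaf, in degree $m$, and that this sheaf is commutative. Then the sheaf descends to a sheaf $M$ over $k$, and the gerbe is a $K(M,m)$-principal bundle over $\Spec k$, classified by an element of $H^{m+1}(k,M)$ \cite[Section 7.2.2]{Lur}. We call it a \emph{$K(M,m)$-gerbe}. It has a $B$-point exactly when its class vanishes in $H^{m+1}(B,M)$. Like any principal bundle, it can be pushed forward along a homomorphism of structure groups.

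\begin{definition}
A gerbe is \emph{algebraic} if, at some point over a finite extension $L/k$, all its homotopy sheaves are algebraic groups over $L$. A \emph{$1$-gerbe with band $G$} is a $1$-truncated algebraic gerbe whose $\bar k$-points have automorphism group $G$.
\end{definition}

\begin{example}
If $G_\bullet$ is a simplicial algebraic group with bounded Moore complex, for instance a crossed module or a bounded complex of commutative algebraic groups, then the stack presented by $\overline WG_\bullet$ is an algebraic gerbe. So is every twisted form of it.
\end{example}

\begin{remark}\label{quotient}
Let $\cG$ be a $1$-gerbe with band $G$, and let $N\subset G$ be a closed subgroup stable under all semilinear automorphisms. For $L$ large, $\cG$ is presented by the smooth groupoid $\Spec L\times_\cG\Spec L\rightrightarrows\Spec L$. Dividing the arrows by $N$ gives a map from $\cG$ to a $1$-gerbe with band $G/N$, whose fibres are $1$-gerbes with band $N$.
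\end{remark}

\subsection{Obstructions}\label{sec:obs}

An \emph{adelic point} of $\cX$ is an element of $\pi_0\cX(\A)$. It is \emph{rational} if it comes from $\cX(k)$. In the situation of Proposition \ref{nss}, an adelic point $x$ lifts to $\cX_\sigma$ exactly when $f(x)$ is the image of $\sigma$. Its lifts then form one orbit of $\pi_0G(\A)$.

\begin{definition}
An \emph{obstruction} assigns to each stack a subset $\cX(\A)^\ob\subset\pi_0\cX(\A)$, in such a way that all maps of stacks preserve these subsets. It \emph{descends along} a gerbe $\cG$ if for every $f\colon\cX\to\cG$,
\[
\cX(\A)^\ob=\bigcup_{\sigma\in\cG(k)}f_\sigma\big(\cX_\sigma(\A)^\ob\big).
\]
\end{definition}
The inclusion $\supset$ always holds.

\begin{definition}\label{sets}
The set $\cX(\A)^\Br$ consists of the $x$ with $\sum_v\inv_vb(x_v)=0$ for all $b\in H^2(\cX,\Gm)$. Put
\[
\cX(\A)^{\etBr}=\bigcap_{f\colon\cX\to\B\Gamma}\ \bigcup_\sigma f_\sigma\big(\cX_\sigma(\A)^\Br\big),
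\]
where $\Gamma$ runs over the finite $k$-groups. The \emph{iterated higher descent sets} are $\cX(\A)^{(0)}=\pi_0\cX(\A)$ and
\[
\cX(\A)^{(r+1)}=\bigcap_{f\colon\cX\to\cG}\ \bigcup_\sigma f_\sigma\big(\cX_\sigma(\A)^{(r)}\big),
\]
where $\cG$ runs over all algebraic gerbes.
\end{definition}
All of these are obstructions, and on varieties the first two are the usual ones.

\begin{observation}\label{easy}
For every stack, $\cX(\A)^{(2)}\subset\cX(\A)^{\etBr}$.
\end{observation}
\begin{proof}
Use $\B\Gamma$ in the first round and $K(\Gm,2)$ in the second, and apply the reciprocity law for $\Br(k)$.
\end{proof}

\begin{remark}\label{complex}
The space of $\CC$-points of a gerbe is connected. Restoring the complex places therefore multiplies each set of Definition \ref{sets} by the same factor $\prod_{v\text{ complex}}\pi_0\cX(k_v)$.
\end{remark}

\begin{lemma}\label{extension}
Let $\cG\to\cK$ be a map of gerbes whose fibres are gerbes. An obstruction that descends along $\cK$, and along $\cG_\beta$ for all $\beta\in\cK(k)$, descends along $\cG$.
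\end{lemma}
\begin{proof}
Lift a point of $\cX(\A)^\ob$ to $\cX_\beta(\A)^\ob$ for some $\beta$. Then lift it to the fibre of $\cX_\beta\to\cG_\beta$ over some $\tau\in\cG_\beta(k)$. This fibre is $\cX_\sigma$, where $\sigma$ is the image of $\tau$ in $\cG(k)$.
\end{proof}

\subsection{Finite stacks}\label{sec:finite}

A space is \emph{$\pi$-finite} if it is truncated and has finitely many components and finite homotopy groups. Such a space has a CW model with finite skeleta.

\begin{definition}
A stack is \emph{finite} if, over some finite extension of $k$, it is the constant sheaf on a $\pi$-finite space.
\end{definition}
Equivalently, its sheaf $\pi_0$ and all its homotopy sheaves are finite \'etale. Finite stacks are closed under finite limits, truncations, internal homs $\iHom$, and Borel constructions for finite $\infty$-groups. By Galois descent, each finite stack and each map of finite stacks comes from $\pi$-finite spaces with an action of some finite group $\Gal(L/k)$.

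\begin{lemma}\label{hom}
Let $V$ be a variety and $\cF$ a finite stack with $\cF(\bar k)=F$. Then $\iHom(V,\cF)$ is a finite stack whose space of $\bar k$-points is $\Map(V(\CC),F)$.
\end{lemma}
\begin{proof}
For $S$ of finite type over $\bar k$, the sections of the constant sheaf $F$ over $S$ form the space $\Map(S(\CC),F)$. This is the Artin--Mazur comparison theorem (\cite[Section 12]{AM}, \cite[Theorem 4.13]{Car}), together with the invariance of \'etale covers and cohomology under $\bar k\subset\CC$. Apply it to $S$ and to $S\times V$. It follows that over $\bar k$ the sheaf $\iHom(V,\cF)$ is constant with value $E=\Map(V(\CC),F)$.

The space $E$ is $\pi$-finite, because $V(\CC)$ has the homotopy type of a finite complex. Since $E$ has finite skeleta and the target is truncated, the map $E\to\iHom(V,\cF)$ is defined over a finite extension of $k$. It is an equivalence there, as can be checked on stalks.
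\end{proof}

\begin{corollary}\label{twoconn}
Let $p\colon\cX'\to\cX$ be, locally on $\cX$, the projection from a product with a variety $V$ such that $V(\CC)$ is $2$-connected. Then every map from $\cX'$ to a $2$-truncated finite stack $\cF$ factors through $p$.
\end{corollary}
\begin{proof}
The unit $\cF\times\cX\to p_*p^*(\cF\times\cX)$ is locally a base change of $\cF\to\iHom(V,\cF)$. This map is an equivalence by Lemma \ref{hom}.
\end{proof}

Let $\cF$ come from an action of $\Gal(L/k)$ on $F$. It extends to a locally constant sheaf over the ring of $S$-integers whenever $S$ contains the real places and those ramified in $L$. For $v\notin S$, call a class in $\pi_0\cF(k_v)$ \emph{unramified} if it comes from $\cF(\cO_v)$. A map of finite stacks preserves unramified classes at almost all $v$.

\begin{proposition}\label{restricted}
For a finite stack $\cF$, the sets $\pi_0\cF(k_v)$ are finite, and $\pi_0\cF(\A)$ is their restricted product with respect to the unramified classes.
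\end{proposition}
\begin{proof}
The spaces $\cF(k_v)$ and $\cF(\cO_v)$ are the continuous homotopy fixed points on $F$ of $\Gal(\bar k_v/k_v)$ and of its quotient $\widehat\ZZ$. They are $\pi$-finite, because these groups have finite cohomology with finite coefficients. The quotient map splits, so $\pi_0\cF(\cO_v)\to\pi_0\cF(k_v)$ is injective. Now $\A$ is the filtered union of the rings $\prod_{v\in S}k_v\times\prod_{v\notin S}\cO_v$. It is therefore enough to show that
\[
\cF(B)\to\prod_{v\in I}\cF(\cO_v),\qquad B=\prod_{v\in I}\cO_v,
\]
is an equivalence for each set $I$ of places outside $S$. After a finite partition of $I$, a single $\gamma\in\Gal(L/k)$ is a Frobenius element at every $v\in I$.

For $N$ divisible by the order of $\gamma$, let $B_N$ be the product of the unramified extensions of degree $N$ of the $\cO_v$. It is a $\ZZ/N$-Galois cover of $B$ over which $\cF$ is constant. Put $B_\infty=\varinjlim B_N$. An affine \'etale cover of $B_\infty$ is defined over some $B_N$, and its fibres have degree at most some $d$. It then has a point over each factor of $B_{N\cdot d!}$, and hence over $B_{N\cdot d!}$. So every \'etale cover of $B_\infty$ splits, and the homotopy groups of $\cF(B_\infty)$ are the sections of the homotopy sheaves.

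The idempotents of $B_\infty$ correspond to the subsets of $I$. As $F$ is $\pi$-finite, $F^I$ is the colimit of the spaces $F^P$ over the finite partitions $P$ of $I$. Piecewise constant sections thus give $\ZZ/N$-equivariant maps $F^I\to\cF(B_N)$, with the generator acting on $F$ by $\gamma$, and these become an equivalence in the colimit over $N$. Totalizations of uniformly truncated spaces commute with filtered colimits. Galois descent therefore gives
\[
\cF(B)\simeq\varinjlim_N\,(F^{h\ZZ/N})^I,\qquad\text{and likewise}\qquad\cF(\cO_v)\simeq\varinjlim_NF^{h\ZZ/N}.
\]
For a directed system of finite sets with finite colimit, the colimit commutes with $I$-th powers. Applying this to components and to homotopy groups finishes the proof.
\end{proof}

We give $\pi_0\cF(\A)$ the restricted product topology. It is compatible with finite products, and maps of finite stacks induce continuous maps. For $\cF=K(M,m)$ we obtain the groups in the Poitou--Tate sequence, of which we use the following consequences \cite[Theorem I.4.10]{Mil}.

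\begin{theorem}[Poitou--Tate]\label{PT}
Let $M$ be a finite commutative $k$-group.
\begin{enumerate}
\item For $m\geq3$, the map $H^m(k,M)\to H^m(\A,M)$ is an isomorphism of finite groups.
\item A class $\alpha\in H^2(\A,M)$ is rational if $\sum_v\inv_v\chi_*\alpha_v=0$ for all $k$-homomorphisms $\chi\colon M\to\Gm$.
\item For all $m$, the map $H^m(k,M)\to H^m(\A,M)$ has finite kernel and compact cokernel.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{closed}
Let $\cF$ be a finite stack and $S$ a finite set of places as above. Only finitely many classes in $\pi_0\cF(k)$ are unramified outside $S$. In particular, the rational points form a closed subset of $\pi_0\cF(\A)$.
\end{proposition}
\begin{proof}
We prove the first claim for $\tau_{\leq m}\cF$ by induction on $m$, the case $m=0$ being clear. It suffices to count the classes lying over one $\beta\in(\tau_{\leq m-1}\cF)(k)$. These come from the fibre $\cK$ over $\beta$. We may assume that $\cK$ has a rational point, so that it is $\B\Gamma$ if $m=1$ and $K(M,m)$ otherwise. If $m\geq3$, then $\pi_0\cK(k)$ is finite.

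If $m\leq2$, then $\tau_{\leq m-1}\cF$ is $1$-truncated. For almost all $v$, the isomorphisms between two of its $\cO_v$-points form a finite \'etale $\cO_v$-scheme, so each isomorphism over $k_v$ is defined over $\cO_v$. Hence, outside a finite set $S'$, a point of $\cK(k_v)$ with unramified image in $\tau_{\leq m}\cF$ is itself unramified. Only finitely many classes of $H^1(k,\Gamma)$ are unramified outside $S'$, by Hermite's theorem. The same holds for $H^2(k,M)$ by Theorem \ref{PT}(3), since unramified local classes of degree $2$ vanish.

Finally, the adelic points unramified outside $S$ form an open set, and these open sets cover $\pi_0\cF(\A)$ as $S$ grows.
\end{proof}

\section{Descent}

This section proves our main result.

\begin{theorem}\label{main}
Let $\cX$ be a smooth variety over $k$, or the quotient stack of a smooth quasi-projective variety by a linear algebraic group.
\begin{enumerate}
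\item For every algebraic gerbe $\cG$ and every $f\colon\cX\to\cG$,
\[
\cX(\A)^{\etBr}=\bigcup_{\sigma\in\cG(k)}f_\sigma\big(\cX_\sigma(\A)^{\etBr}\big).
\]
\item We have $\cX(\A)^{(r)}=\cX(\A)^{\etBr}$ for all $r\geq2$. If $\cX$ is geometrically connected, this holds for $r=1$ as well.
\end{enumerate}
\end{theorem}

We shall construct an obstruction that descends along every algebraic gerbe and agrees with the \'etale Brauer--Manin obstruction on these $\cX$. The structure groups are treated one class at a time. Smoothness plays no role until Section \ref{sec:general}.

\subsection{Good points}

\begin{definition}
An adelic point $x$ of a stack $\cX$ is \emph{good} if $h(x)$ is rational for every map $h$ from $\cX$ to a finite stack.
\end{definition}
Goodness is an obstruction. It is a version of the homotopy obstruction of Harpaz and Schlank, and Proposition \ref{etBrgood} below is the counterpart of one direction of their theorem \cite{HS13}.

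\begin{lemma}\label{trunc}
An adelic point of a finite stack $\cF$ is rational if its image in $\tau_{\leq2}\cF$ is rational.
\end{lemma}
\begin{proof}
Let $m\geq3$, and suppose that the image in $\tau_{\leq m-1}\cF$ comes from a rational point $\beta$. Then the image in $\tau_{\leq m}\cF$ lifts to the fibre over $\beta$, which is a $K(M,m)$-gerbe. By Theorem \ref{PT}(1) in degree $m+1$, this gerbe is $K(M,m)$. By the same statement in degree $m$, the lift is rational. Now use induction on $m$.
\end{proof}

\begin{lemma}\label{zerodim}
If $Z$ is a finite \'etale $k$-scheme, then $Z(\A)^\Br=Z(k)$.
\end{lemma}
\begin{proof}
Write $Z=\coprod\Spec L_i$. An adelic point $z$ selects, for each $v$, one place of local degree one over $v$ in one of the $L_i$. Suppose that $L_i$ has a selected place $w$ and an unselected finite place $w'$. The class in $\Br(L_i)$ with invariant $1/2$ at $w$ and $w'$, and $0$ elsewhere, then pairs non-trivially with $z$. So if $z\in Z(\A)^\Br$, an $L_i$ with a selected place has all its finite places selected. Hence $L_i=k$, the index $i$ is unique, and $z$ is rational.
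\end{proof}

\begin{proposition}\label{etBrgood}
For every stack $\cX$, the points of $\cX(\A)^{\etBr}$ are good.
\end{proposition}
\begin{proof}
By functoriality we must show that each $x\in\cF(\A)^{\etBr}$ is rational when $\cF$ is finite. Choose a finite \'etale cover of $\tau_{\leq1}\cF$ by a scheme, of constant degree $d$. It is classified by a map $\tau_{\leq1}\cF\to\B S_d$ which is injective on automorphism groups. The fibres $Z_\sigma$ of this map are therefore finite \'etale schemes.

For some $\sigma$, the point $x$ lifts to $x'\in\cF_\sigma(\A)^\Br$. By Lemma \ref{zerodim}, the image of $x'$ in $Z_\sigma$ is a rational point. The fibre $\cF'$ over that point is a simply connected finite gerbe. It is a summand of $\cF_\sigma$, so its Brauer classes extend by zero, and $x'\in\cF'(\A)^\Br$.

Now $\tau_{\leq2}\cF'$ is a $K(M,2)$-gerbe with an adelic point, so it is $K(M,2)$ by Theorem \ref{PT}(1). The image of $x'$ in it is rational by Theorem \ref{PT}(2). By Lemma \ref{trunc}, $x'$ is rational, and hence so is $x$.
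\end{proof}

\subsection{Finite groups}

We begin with finite structure groups. For ordinary finite groups, arguments by compactness and Weil restriction go back to Stoll \cite{Sto07} and Skorobogatov \cite{Sko09}. Here the role of Weil restriction is played by coinduction followed by the Borel construction.

Let an $\infty$-group $G$ act on a stack $\cY$. Every map $h\colon\cY\to\cF$ has an equivariant adjoint
\[
h^\sharp\colon\cY\to\iHom(G,\cF),\qquad y\mapsto(g\mapsto h(yg)),
\]
from which $h$ is recovered by evaluating at the identity. When $G$ and $\cF$ are finite and $y$ is a given adelic point of $\cY$, put
\[
Z(h)=\{g\in\pi_0G(\A): h^\sharp(yg)\text{ is rational}\}.
\]

\begin{lemma}\label{Z}
The sets $Z(h)$ are closed and stable under right multiplication by $\pi_0G(k)$. Their family is closed under finite intersections, and
\[
\bigcap_hZ(h)=\{g: yg\text{ is good}\}.
\]
\end{lemma}
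\begin{proof}
We have $h^\sharp(yg)=h^\sharp(y)g$. The action $\iHom(G,\cF)\times G\to\iHom(G,\cF)$ is a map of finite stacks, so it is continuous on adelic points and preserves rational points. With Proposition \ref{closed} this gives the first sentence. Next, $Z((h,h'))=Z(h)\cap Z(h')$. The last formula holds because $h^\sharp$ has finite target and $h$ factors through it.
\end{proof}

\begin{proposition}\label{finitedescent}
Goodness descends along $1$-gerbes with finite band, and along $K(M,m)$-gerbes with $M$ finite.
\end{proposition}
\begin{proof}
Let $f\colon\cX\to\cG$ be a map to such a gerbe and let $x$ be good. Then $f(x)$ is rational. By Proposition \ref{closed} it comes from finitely many classes $\sigma_1,\dots,\sigma_s\in\pi_0\cG(k)$. Put $G_i=\Omega_{\sigma_i}\cG$ and $\cX_i=\cX_{\sigma_i}$, and choose lifts $x_i$ of $x$ to $\cX_i$. Suppose that no lift of $x$ to any $\cX_i$ is good.

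There is a compact set $C_i$ with $\pi_0G_i(\A)=C_i\cdot\pi_0G_i(k)$. Indeed, for a $1$-gerbe $G_i(\A)$ is itself compact, and otherwise Theorem \ref{PT}(3) applies. By Lemma \ref{Z} with $y=x_i$, some $Z(h_i)$ misses $C_i$ and is therefore empty. So there is an equivariant map $h_i^\sharp\colon\cX_i\to\cE_i$ to a finite stack which sends no lift of $x$ to a rational point.

The Borel construction turns $h_i^\sharp$ into a map $\cX\to\cE_i\hq G_i$ over $\cG$, and
\begin{equation}\label{cart}
\cX_i\simeq\cX\times_{\cE_i\hq G_i}\cE_i .
\end{equation}
Together these maps send $\cX$ to the finite stack
\[
(\cE_1\hq G_1)\times_\cG\cdots\times_\cG(\cE_s\hq G_s).
\]
As $x$ is good, its image comes from a rational point $\tau$. The image of $\tau$ in $\cG(k)$ agrees with $f(x)$ over $\A$, so it is equivalent to some $\sigma_i$. Hence the $i$-th component of $\tau$ lifts to a point $e\in\cE_i(k)$. By \eqref{cart} there is a lift of $x$ to $\cX_i$ which $h_i^\sharp$ sends to $e$. This is a contradiction.
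\end{proof}

\subsection{Quasi-trivial tori}

In this subsection $R=(\mathrm{Res}_{L/k}\Gm)^s$ for a finite extension $L/k$, and $[n]$ denotes the $n$-th power map. We approximate an $R$-torsor by its gerbes of roots, which have finite structure groups.

\begin{observation}\label{lang}
A torsor over $\A$ under a connected linear $k$-group is trivial if it has a point over each $k_v$. In particular, $H^1(\A,R)=0$.
\end{observation}
\begin{proof}
For $S$ large, the torsor comes from an affine torsor over $\prod_{v\in S}k_v\times\prod_{v\notin S}\cO_v$ under a smooth group with connected fibres. It has a point over each $\cO_v$ by Lang's theorem and Hensel's lemma. Being affine, it has a point over the product. For $R$, use Hilbert's Theorem 90.
\end{proof}

\begin{lemma}\label{null}
Let $\varphi\colon\B R\to\cK$ be a pointed map to a pointed finite gerbe. Then $\varphi\circ\B[n]$ is null, as a pointed map, for some $n\geq1$.
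\end{lemma}
\begin{proof}
We lift $\varphi$ through the finitely many connected covers of $\cK$, composing with a power map at each step. The first step is possible because a homomorphism from $R$ to a finite group is trivial. Each later obstruction lies in a reduced cohomology group $\widetilde H^m(\B R,M)$ with $M$ finite.

Let $e$ kill $M$. The simplicial presentation of $\B R$ by the powers $R^p$, and the Hochschild--Serre spectral sequence, give $\widetilde H^m(\B R,M)$ a finite filtration stable under $[e]^*$. Its graded pieces are subquotients of the groups
\[
H^a\big(k,H^b(R^p_{\bar k},M)\big),\qquad a+b+p=m,\quad b\geq1.
\]
On the degree $b$ cohomology of a torus over $\bar k$, the map $[e]^*$ is multiplication by $e^b$, which is zero. So some power of $[e]^*$ kills $\widetilde H^m(\B R,M)$.
\end{proof}

Let $\cX'\to\cX$ be the $R$-torsor classified by $f\colon\cX\to\B R$. Let $\cX_n$ be the quotient of $\cX'$ by $R$ acting through $[n]$, and let $p_n\colon\cX'\to\cX_n$ be the quotient map. If $n$ divides $n'$, then $p_n$ factors through $p_{n'}$. The Kummer sequence gives a fibre sequence
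\[
\B R\xrightarrow{\B[n]}\B R\xrightarrow{\ \delta\ }K(R[n],2).
\]
Thus $\cX_n$ is also the fibre of $\delta f$ over $0$, and $p_n$ is equivariant for the Kummer map $R\to\B(R[n])$.

\begin{lemma}\label{roots}
Every map $h$ from $\cX'$ to a finite stack $\cF$ factors through some $p_n$.
\end{lemma}
\begin{proof}
The map $h$ factors through the equivariant map $h^\sharp\colon\cX'\to\cE=\iHom(R,\cF)$. By Lemma \ref{hom}, $\cE$ is finite, and hence so is $\B\!\Aut(\cE)$. By Proposition \ref{nss}(3) and Lemma \ref{null}, the action of $R$ on $\cE$ through some $[n]$ is trivial. For this action $\cE\hq R\simeq\cE\times\B R$, and $h^\sharp$ is the composite $\cX'\to\cX_n\to\cE\times\B R\to\cE$.
\end{proof}

\begin{proposition}\label{Rdescent}
Goodness descends along $K(R,1)$-gerbes.
\end{proposition}
\begin{proof}
Let $f\colon\cX\to\cG$ be a map to such a gerbe and let $x$ be good. The groups $H^2(k,R)=\Br(L)^s$ and $H^2(k,R[n])=\Br(L)[n]^s$ satisfy the Hasse principle. In particular $\cG\simeq\B R$. With the notation above, Observation \ref{lang} gives a lift $x'$ of $x$ to $\cX'$. Put
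\[
S_n=\{g\in R(\A): p_n(x'g)\text{ is good}\}.
\]

We claim that $S_n$ is non-empty. By Proposition \ref{finitedescent}, $x$ has a good lift to the fibre of $\delta f$ over some $\beta\in H^2(k,R[n])$. Since $f(x)$ is trivial, $\beta$ is locally trivial, and so $\beta=0$. The good lift thus lies on $\cX_n$. It lifts further along the $R$-torsor $p_n$, necessarily to a point of the form $x'g$.

The Kummer map $R(\A)\to H^1(\A,R[n])$ is continuous. By Lemma \ref{Z}, $S_n$ is therefore closed and stable under $R(k)$. It is also stable under $n$-th powers in $R(\A)$, and hence under the identity component $R_\infty^0$ of $\prod_{v\text{ real}}R(k_v)$, which is divisible. Finiteness of the class number of $L$ gives a compact set $C$ with $R(\A)=C\cdot R(k)\cdot R^0_\infty$.

The sets $S_n\cap C$ are thus compact and non-empty, and they decrease along divisibility. Take $g$ in their intersection. By Lemma \ref{roots}, $x'g$ is good.
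\end{proof}

\subsection{Connected linear groups}

We use the customary reduction to tori and simply connected groups. For a connected linear group $G$, write $G^{\mathrm{red}}$ for its quotient by the unipotent radical. Two classical results are needed.

\begin{theorem}\label{classical}
\leavevmode
\begin{enumerate}
\item Let $\cG$ be a $1$-gerbe with connected linear band $G$ such that $G^{\mathrm{red}}$ is semisimple. If $\cG$ has a point over each $k_v$, then it has a point over $k$.
\item Let $G$ be a connected linear $k$-group such that $G^{\mathrm{red}}$ is semisimple and simply connected. Then $H^1(k_v,G)$ is trivial for finite $v$, and $H^1(k,G)\to\prod_{v\text{ real}}H^1(k_v,G)$ is surjective.
\end{enumerate}
\end{theorem}
The first is Borovoi's Hasse principle for non-abelian $H^2$ \cite[Section 6]{Bor}. For the second see \cite[Theorems 6.4 and 6.6]{PR}; in characteristic zero the unipotent radical does not affect $H^1$ of a field.

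\begin{proposition}\label{lineardescent}
Goodness descends along $1$-gerbes with connected linear band.
\end{proposition}
\begin{proof}
Let $f\colon\cX\to\cG$ be a map to such a gerbe, with band $G$, and let $x$ be good. By Remark \ref{quotient} and Lemma \ref{extension}, we may assume that $G^{\mathrm{red}}$ is semisimple or that $G$ is a torus.

Suppose first that $G^{\mathrm{red}}$ is semisimple and simply connected. By Theorem \ref{classical} there is $\sigma\in\cG(k)$ isomorphic to $f(x_v)$ at every $v$. By Observation \ref{lang}, $x$ lifts to $\cX_\sigma$. The space $G(\CC)$ is $2$-connected, so any lift is good by Corollary \ref{twoconn} and Lemma \ref{trunc}.

Suppose next that $G^{\mathrm{red}}$ is semisimple. By Theorem \ref{classical}(1) we may write $\cG=\B G$ with $G$ defined over $k$. Let $\widetilde G\to G$ be the pullback of the simply connected cover of $G^{\mathrm{red}}$, and let $\mu$ be its finite central kernel. The fibres of the boundary map $\B G\to K(\mu,2)$ are $1$-gerbes with band $\widetilde G$. We conclude by the first case, Proposition \ref{finitedescent} and Lemma \ref{extension}.

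Finally, let $\cG$ be a $K(T,1)$-gerbe for a $k$-torus $T$, split by an extension $L$ of degree $d$. Then $[d]$ factors as
\[
T\xrightarrow{\ \iota\ }R=\mathrm{Res}_{L/k}T_L\xrightarrow{\ \mathrm{norm}\ }T.
\]
Push $\cG$ forward along $\delta\colon\B T\to K(T[d],2)$. By Proposition \ref{finitedescent}, $x$ has a good lift to $\cX_\beta$ for some rational point $\beta$ of $\delta_*\cG$. The fibre $\cG_\beta$ is a $K(T,1)$-gerbe, and its map to $\cG$ is equivariant for $[d]$. So $\cX_\beta\to\cG$ factors through the $K(R,1)$-gerbe $\iota_*\cG_\beta$. Proposition \ref{Rdescent} gives a good lift to the fibre over some $\tau\in(\iota_*\cG_\beta)(k)$. That fibre maps to $\cX_\sigma$ over $\cX$, where $\sigma$ is the image of $\tau$ in $\cG(k)$.
\end{proof}

\subsection{Algebraic $\infty$-groups}\label{sec:general}

There remain abelian varieties in degree one and connected groups in higher degrees. We reduce these to finite groups by working on a class of stacks whose relevant cohomology is torsion. The class must be stable under the descents already treated.

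\begin{definition}\label{orbi}
A stack $\cY$ is \emph{orbi-affine} if there is a map $q\colon\cY\to\cY_1$ such that
\begin{itemize}
\item $\cY_1$ is a smooth separated Deligne--Mumford stack of finite type on which quasi-coherent sheaves have no higher cohomology;
\item \'etale locally on $\cY_1$, the map $q$ is a projection $U\times F\to U$ with $F$ a simply connected $\pi$-finite space.
\end{itemize}
\end{definition}
Smooth affine varieties are examples.

\begin{lemma}\label{stable}
Let $\cY$ be orbi-affine. Let $\cZ\to\cY$ be a principal bundle under a linear algebraic group $G$, or under $K(M,m)$ with $M$ finite and $m\geq1$. Then $\cZ$ is orbi-affine.
\end{lemma}
\begin{proof}
In the first case $\cY\to\B G$ factors through $\cY_1$, because $q$ has simply connected fibres. So $\cZ$ is pulled back from a torsor $\cZ_1\to\cY_1$. This map is smooth and affine, and $\cZ\to\cZ_1$ is as required.

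In the second case, work \'etale locally on $\cY_1$, where $M$ is constant and $\cY=U\times F$. The stack $\iHom(F,K(M,m+1))$ is the constant sheaf on the corresponding mapping space. After localizing further, the bundle is therefore pulled back from $F$. So $\cZ=U\times F'$ with $F'$ connected and $\pi$-finite.

Let $\cZ_1\to\cY_1$ be the relative $1$-truncation of $\cZ\to\cY_1$. It is locally $U\times\B\pi_1(F')\to U$. Hence $\cZ_1$ is a smooth separated Deligne--Mumford stack of finite type. In characteristic zero, quasi-coherent sheaves on $\cZ_1$ have no higher direct images on $\cY_1$, and so no higher cohomology. Finally, $\cZ\to\cZ_1$ is locally trivial with fibre the universal cover of $F'$.
\end{proof}

\begin{lemma}\label{torsion}
Let $\cY$ be orbi-affine and $M$ a connected commutative algebraic group. Then $H^m(\cY,M)$ is torsion for $m\geq2$. If $M$ is an abelian variety, this holds for $m=1$ too.
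\end{lemma}
\begin{proof}
We have $q_*M=M$. For $i>0$ the sheaf $R^iq_*M$ is torsion, since the reduced homology groups of $F$ are finite. Torsion sheaves on the noetherian stack $\cY_1$ have torsion cohomology. So we may assume $\cY=\cY_1$, and we follow Grothendieck's argument for the Brauer group on the small \'etale site.

For a point $y$ of codimension at most one, let $i_y$ be the inclusion of its residual gerbe. That gerbe has a finite \'etale cover by the spectrum of a field. By transfer, every abelian sheaf $N$ on it has torsion higher cohomology. Likewise $R^ii_{y*}N$ is torsion for $i>0$. The Leray spectral sequence then shows that $H^m(\cY,i_{y*}N)$ is torsion for $m\geq1$.

Let $j$ be the inclusion of the generic residual gerbes. For an abelian variety we have $M=j_*M$ by Weil's extension theorem, which settles that case. The case of $\Gm$ follows from the divisor sequence
\[
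0\to\Gm\to j_*\Gm\to\bigoplus_{\operatorname{codim}y=1}i_{y*}\ZZ\to0 .
\]
Tori reduce to $\Gm$ by restriction and corestriction along a splitting field. Vector groups have no higher cohomology, by Definition \ref{orbi}. By Chevalley's theorem, $M$ is a successive extension of groups of these three kinds.
\end{proof}

\begin{proposition}\label{factor}
Let $\cG$ be a $K(M,m)$-gerbe, where either $M$ is a connected algebraic group and $m\geq2$, or $M$ is an abelian variety and $m=1$. Every map from an orbi-affine stack $\cY$ to $\cG$ factors through a $K(M[n],m)$-gerbe for some $n\geq1$.
\end{proposition}
\begin{proof}
The class of $\cG$ in $H^{m+1}(k,M)$ is killed by some $a\geq1$. So there is a map $u\colon\cG\to[a]_*\cG\simeq K(M,m)$. By Lemma \ref{torsion}, the resulting class in $H^m(\cY,M)$ is killed by some $b\geq1$. Hence $\cY\to\cG$ lifts to the fibre of $[b]\circ u$. Since $[ab]\colon M\to M$ is an isogeny, that fibre is a $K(M[ab],m)$-gerbe.
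\end{proof}

\begin{definition}
An adelic point of a stack $\cX$ is \emph{very good} if it is the image of a good point under some map $\cY\to\cX$ with $\cY$ orbi-affine.
\end{definition}
This is again an obstruction.

\begin{theorem}\label{verygood}
Very goodness descends along every algebraic gerbe.
\end{theorem}
\begin{proof}
Apply Lemma \ref{extension} to the Postnikov tower, then to the identity components of the homotopy sheaves, and in degree one to the maximal connected linear subgroup (Remark \ref{quotient}). This leaves four kinds of gerbe $\cG$:
\begin{enumerate}
\item $1$-gerbes with finite band;
\item $1$-gerbes with connected linear band;
\item $K(M,m)$-gerbes with $M$ finite and $m\geq2$;
\item the gerbes of Proposition \ref{factor}.
\end{enumerate}
Let $f\colon\cX\to\cG$ be a map, and let $x$ be the image of a good point $y$ of an orbi-affine stack $\cY$. It suffices to lift $y$ to a very good point of some $\cY_\sigma$, since $\cY_\sigma$ maps to $\cX_\sigma$.

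For the first three kinds, Propositions \ref{finitedescent} and \ref{lineardescent} give a good lift to some $\cY_\sigma$, and $\cY_\sigma$ is orbi-affine by Lemma \ref{stable}. For the fourth kind, $\cY\to\cG$ factors through a gerbe $\cG'$ of the first or third kind. So $y$ has a very good lift to the fibre over some $\tau\in\cG'(k)$. This fibre maps to $\cY_\sigma$, where $\sigma$ is the image of $\tau$.
\end{proof}

\begin{proposition}\label{jouanolou}
On a stack $\cX$ as in Theorem \ref{main}, every good point is very good.
\end{proposition}
\begin{proof}
Let $X$ be a smooth variety. It has an ample family of line bundles. By the Jouanolou--Thomason device \cite[Proposition 4.4]{Wei} there is a torsor $W\to X$ under a vector bundle with $W$ affine. A good point of $X$ lifts to $W$, because $\Spec\A$ is affine. The lift is good by Corollary \ref{twoconn} and Lemma \ref{trunc}, and $W$ is orbi-affine.

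Now let $\cX=[X/G]$. Goodness descends along $\B G$, by Propositions \ref{finitedescent} and \ref{lineardescent} and Lemma \ref{extension}. So a good point lifts to a good point of some fibre of $\cX\to\B G$. That fibre is a twisted form of the quasi-projective variety $X$, and hence a smooth variety.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{verygood} and induction on $r$, a very good point of any stack $\cZ$ lies in $\cZ(\A)^{(r)}$ for all $r$. By Observation \ref{easy} it lies in $\cZ(\A)^{\etBr}$. Conversely, every point of $\cX(\A)^{\etBr}$ is very good, by Propositions \ref{etBrgood} and \ref{jouanolou}. Part 1 now follows from Theorem \ref{verygood}. For $r\geq2$ we obtain
\[
\cX(\A)^{\etBr}\subset\cX(\A)^{(r)}\subset\cX(\A)^{(2)}\subset\cX(\A)^{\etBr}.
\]

Suppose that $\cX$ is geometrically connected. A map from $\cX$ to a finite stack $\cF$ then lands in the fibre over a rational point of $\tau_{\leq0}\cF$, and this fibre is an algebraic gerbe. So the points of $\cX(\A)^{(1)}$ are good. By Proposition \ref{jouanolou} they are very good, which gives the case $r=1$.
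\end{proof}

In the notation of \cite{LLLZ}, let ``desc'' stand for descent along the $\B G$ with $G$ linear, and ``2-desc'' for descent along the $K(M,2)$ with $M$ linear. A word in such symbols denotes the composite obstruction, formed as in Definition \ref{sets}.

\begin{corollary}
Let $X$ be a smooth, quasi-projective, geometrically integral variety. Every finite composite of \textnormal{desc}, \textnormal{2-desc} and $\Br$ in which \textnormal{desc} occurs cuts out $X(\A)^{\etBr}$. For example,
\[
X(\A)^{\textnormal{2-desc},\,\mathrm{desc}}=X(\A)^{\Br,\,\mathrm{desc}}=X(\A)^{\mathrm{desc}}.
\]
\end{corollary}
\begin{proof}
Such a set contains some $X(\A)^{(r)}$. By functoriality it is contained in $X(\A)^{\mathrm{desc}}$, which equals $X(\A)^{\etBr}$ by \cite[Theorem 1.5]{CDX}.
\end{proof}

\section{Examples}

Two examples delimit Theorem \ref{main}.
\begin{itemize}
\item A single descent along an abelian gerbe gives nothing beyond the Brauer--Manin set \cite{Har02}. Section \ref{sec:mu2} shows that a second round can give more. So the descent formula fails for the Brauer--Manin set, even along $K(\mu_2,2)$.
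\item Section \ref{sec:sheaves} shows that algebraic gerbes cannot be replaced by arbitrary ones.
\end{itemize}

\subsection{Gerbes banded by $\mu_2$}\label{sec:mu2}

The adelic point below is constructed as in Harari's work on non-abelian fundamental groups \cite{Har00}. The Brauer class is a triple Massey product, written with Dwyer's unipotent matrices \cite{Dwy}. We identify $\mu_2$ with $\ZZ/2$.

\begin{proposition}\label{heisenberg}
Over every number field there are a smooth projective geometrically integral threefold $X$ and a map $f\colon X\to K(\mu_2,2)$ such that
\[
\bigcup_\sigma f_\sigma\big(X_\sigma(\A)^\Br\big)\subsetneq X(\A)^\Br .
\]
In particular, $X(\A)^{\textnormal{2-desc},\,\textnormal{2-desc}}\neq X(\A)^\Br$.
\end{proposition}
\begin{proof}
Let $E$ be the group of upper unitriangular $3\times3$ matrices over $\mathbb F_2$. Its centre $Z\cong\ZZ/2$ is also its commutator subgroup. The Godeaux--Serre construction \cite[Section 20]{Ser}, with the linear sections taken through a rational point, gives a smooth three-dimensional complete intersection $Y$ with a free $E$-action and a rational point. Let $X=Y/E$, and let $P\in X(k)$ be the image of that point.

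We have $\mathrm{Pic}(Y)=\ZZ$ and $\Br(Y)=\Br(k)$ \cite[Appendix A]{PV}. By the Hochschild--Serre spectral sequence, $\Br(X)$ is generated by $\Br(k)$ and the image of $H^2(E,k^\times)$. The subgroup $\mathrm{Ext}(E^{\mathrm{ab}},k^\times)$ of $H^2(E,k^\times)$ has finite index and restricts to zero on $Z$. So the restriction map to $H^2(Z,k^\times)=k^\times/k^{\times2}$ has finite image.

Choose an odd finite place $v$ at which this image is represented by units. Let $t_v\in H^1(k_v,Z)$ be the non-trivial unramified class. If $v$ is large, the twist of $Y$ by $t_v$ has a $k_v$-point, by the Lang--Weil estimate and Hensel's lemma. Let $x_v$ be its image in $X$, and put $x_w=P$ for $w\neq v$. The image of $x$ in $\B E$ comes from the class $t\in H^1(\A,Z)$ equal to $t_v$ at $v$ and $0$ elsewhere. Since $t_v$ pairs trivially with units, $x\in X(\A)^\Br$.

Let $U$ be the group of upper unitriangular $4\times4$ matrices $(u_{ij})$ over $\mathbb F_2$, and let $\overline U$ be its quotient forgetting $u_{14}$. The upper left block and the entry $u_{34}$ give homomorphisms
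\[
U\longrightarrow\overline U\longrightarrow E\times\ZZ/2,
\]
each of which is a central extension by $\ZZ/2$. Let $c\in H^1(k,\ZZ/2)$ be the class of a uniformizer at $v$. The pair $(Y,c)$ defines a map $X\to\B(E\times\ZZ/2)$. Let $f$ be the pullback of the class of the extension $\overline U$. Then the fibre $X_0$ maps to $\B\overline U$, and the class of the extension $U$ pulls back to some $b\in H^2(X_0,\mu_2)$.

The preimage of $Z\times\ZZ/2$ in $\overline U$ is defined by $u_{12}=u_{23}=0$. It is the group $(\ZZ/2)^3$ with coordinates $u_{13},u_{34},u_{24}$, so it splits over $Z\times\ZZ/2$. Hence $f(x)=0$, and by the Hasse principle for $\Br(k)$ the point $x$ lifts only to $X_0$. Over this subgroup, matrix multiplication shows that $U$ has the cocycle $u_{13}u'_{34}$. Therefore every lift $x'$ of $x$ satisfies $b(x')=t\cup c$. This class has invariant $1/2$ at $v$ and $0$ elsewhere, so $x'\notin X_0(\A)^\Br$.
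\end{proof}

\subsection{Arbitrary sheaves}\label{sec:sheaves}

The original definition of second descent in \cite{Lv20} allows all abelian sheaves on the big \'etale site as coefficients, and it is left open there whether the resulting set lies in the classical descent set. It does, because a sheaf can encode the variety itself.

\begin{proposition}\label{sheaves}
Let $X$ be a variety, and let $N=\mathbb F_2[X]$ be the free sheaf of $\mathbb F_2$-vector spaces on $X$. If $x\in X(\A)$ is such that $f(x)$ is rational for every $f\colon X\to K(N,2)$, then $x\in X(k)$.
\end{proposition}
\begin{proof}
For a field $L\supset k$, the Galois module $N(\bar L)$ is the permutation module on $X(\bar L)$. By Shapiro's lemma,
\[
H^2(L,N)=\bigoplus_p\Br(L(p))[2],
\]
where $p$ runs over the closed points of $X_L$. Given distinct places $v$ and $v'$, let $c\in\Br(k)[2]$ be ramified exactly there. Let $f\in H^2(X,N)$ be the product of $c$ with the tautological section of $N$ over $X$. Then $f(x_w)$ is the class $c_w$, placed in the summand indexed by $x_w$.

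Suppose that $f(x)$ comes from $(\beta_p)_p\in H^2(k,N)$. Then $x_v$ and $x_{v'}$ lie over closed points of $X$, and the $\beta_p$ have only two non-zero local invariants between them, at the places given by $x_v$ and $x_{v'}$. By reciprocity these two places belong to the same field $k(p)$. So all the $x_v$ lie over one closed point $p$, and every finite place of $k$ has an extension of local degree one to $k(p)$. A transitive permutation group of degree greater than one contains an element without fixed points. Chebotarev's theorem therefore gives $k(p)=k$, and $x=p$.
\end{proof}

Applied to Poonen's variety \cite{Poo10}, which has $X(k)=\emptyset$ and $X(\A)^{\etBr}\neq\emptyset$, this shows that Theorem \ref{main} fails for the non-algebraic gerbe $K(N,2)$.

\end{document}
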